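\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{\Large\bf A SHORT PROOF OF GLOBAL EXISTENCE AND SHARP LIFESPAN
FOR A SEMILINEAR DAMPED WAVE EQUATION IN THREE DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation $v_{tt}-\Delta v+2(1+t)^{-1}v_t=|v|^p$ in three space
dimensions, Kato and Sakuraba proved small data global existence above the
critical power and sharp lifespan estimates at and below it, with no symmetry
assumption. We give a short, self-contained proof of these results. Existence
follows, for all $p>1$ at once, from Hardy's inequality in the variable $t-|x|$.
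Blow-up follows, for critical and subcritical $p$ at once, from comparison with
one explicit function of one variable.
\end{abstract}

\medskip
Keywords: Scale-invariant damping, lifespan, blow-up, Hardy's inequality.

AMS Subject Classifications: 35L71, 35B44, 35A01.

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:v}
\begin{aligned}
&v_{tt}-\Delta v+\frac{2}{1+t}\,v_t=|v|^p \quad\mbox{in}\ \R^3\times[0,\infty),\\
&v(x,0)=\epsilon f(x),\quad v_t(x,0)=\epsilon g(x),
\end{aligned}
\end{equation}
where $p>1$ and $\epsilon>0$. Throughout, $f$ and $g$ are supported in
$\{|x|\le\rho\}$ for a fixed $\rho\ge1$. The substitution $u=(1+t)v$ removes
the damping and gives
\begin{equation}\label{eq:u}
u_{tt}-\Delta u=(1+t)^{1-p}|u|^p,\qquad
u(\cdot,0)=\epsilon f,\quad u_t(\cdot,0)=\epsilon(f+g).
\end{equation}

Let $p_S(n)$ be the Strauss exponent, the positive zero of
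$\gamma(p,n)=2+(n+1)p-(n-1)p^2$. For the undamped equation in $\R^3$, John
\cite{John} found that the critical power is $p_S(3)$, and the lifespan was
determined by Lindblad \cite{Lindblad} and Zhou \cite{Zhou}. For \eqref{eq:v},
D'Abbicco, Lucente and Reissig \cite{DLR} showed that the critical power moves to
$p_S(5)=(3+\sqrt{17})/4$, the existence part being for radial data. They also
recorded a conjecture of Takamura on the order of the lifespan. Kato and Sakuraba
\cite{KS} removed the symmetry assumption and proved the conjectured estimates.
Our aim is to give a simpler proof of their three theorems.

Set $m(p)=1$ for $1<p<2$ and $m(p)=2$ for $p\ge2$. As in \cite{KS}, we work with
the integral form of \eqref{eq:u},
\begin{equation}\label{eq:int}
u=u^0+L[|u|^p].
\end{equation}
Here $u^0=\epsilon S[f+g]+\epsilon\,\partial_tS[f]$ is the free solution, and
\begin{align}
S[\psi](x,t)&=\frac{t}{4\pi}\int_{|\eta|=1}\psi(x+t\eta)\,d\omega_\eta,\nonumber\\
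L[w](x,t)&=\int_0^t(1+s)^{1-p}\,S[w(\cdot,s)](x,t-s)\,ds.\label{eq:L}
\end{align}
For $p\ge2$, a $C^2$ solution of \eqref{eq:int} solves \eqref{eq:u} classically,
by Duhamel's principle. The lifespan $T(\epsilon)$ is the supremum of those $T$
for which \eqref{eq:int} has a unique solution in $C^1(\R^3\times[0,T))$.

The first theorem of \cite{KS} is global existence.

\begin{theorem}\label{thm:global}
Suppose that $p>p_S(5)$, $f\in C_0^{2+m(p)}(\R^3)$ and $g\in C_0^{1+m(p)}(\R^3)$.
Then for all small $\epsilon$ there is exactly one solution of \eqref{eq:int} in
$C^{m(p)}(\R^3\times[0,\infty))$.
\end{theorem}

\begin{remark}
For $p_S(5)<p<3$ and smooth data, Lai \cite{Lai} obtained global existence by
another route, based on a weighted $L^2$ estimate.
\end{remark}

The other two theorems bound the lifespan from below and from above.

\begin{theorem}\label{thm:lower}
Suppose that $1<p\le p_S(5)$, $f\in C_0^3(\R^3)$ and $g\in C_0^2(\R^3)$. Then
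there are $A>0$ and $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$,
\begin{equation}\label{eq:lower}
T(\epsilon)\ge
\begin{cases}
A\epsilon^{-2p(p-1)/\gamma(p,5)}&(1<p<p_S(5)),\\
\exp(A\epsilon^{-p(p-1)})&(p=p_S(5)).
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:upper}
Suppose that $1<p\le p_S(5)$, $f\equiv0$, and that $g\in C_0^2(\R^3)$ is
nonnegative and not identically zero. Then there is $B>0$ such that, for
$0<\epsilon\le1$,
\begin{equation}\label{eq:upper}
T(\epsilon)\le
\begin{cases}
B\epsilon^{-2p(p-1)/\gamma(p,5)}&(1<p<p_S(5)),\\
\exp(B\epsilon^{-p(p-1)})&(p=p_S(5)).
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Upper bounds for more general dimensions and damping constants were obtained
with test functions built from hypergeometric functions by Ikeda and Sobajima
\cite{IS}, and from Bessel functions by Tu and Lin \cite{TL1,TL2}. These works
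treat the critical and subcritical cases separately.
\end{remark}

In our proof, all three theorems are governed by the single function
\begin{equation}\label{eq:D}
D(\tau)=\int_\rho^\tau\sigma^{\kappa-1}\,d\sigma,\qquad
\kappa=\frac{\gamma(p,5)}{2}=1+p(3-2p).
\end{equation}
The solution exists while $\epsilon^{p(p-1)}D$ is small, and for the data of
Theorem \ref{thm:upper} it cannot exist once this quantity is large. The cases
$p<p_S(5)$, $p=p_S(5)$ and $p>p_S(5)$ correspond to $\kappa>0$, $\kappa=0$ and
$\kappa<0$. We distinguish them only at the end, to evaluate $D$.

\begin{remark}
The existence proof in \cite{KS} uses a weighted supremum norm whose form depends
on the sign of $p-3/2$, and divides space-time into regions. The resulting
estimate loses a factor $D$. To reach \eqref{eq:lower}, the free solution is
subtracted and a second family of estimates, for products of $u^0$ and the
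remainder, is proved. We take the supremum only along each outgoing light cone,
and the $L^p$ norm across the cones. The loss is then $D^{1/p}$, which gives
\eqref{eq:lower} directly. No cases, regions, product estimates, or weighted
estimates of differences and derivatives are needed.

For blow-up, \cite{KS} runs two infinite iterations, the critical one with the
slicing method of \cite{AKT} (see \cite{Takamura} for a recent account). Lemma
\ref{lem:ode} below replaces both.
\end{remark}

\begin{remark}
The use of positivity and spherical means, including Lemmas \ref{lem:free} and
\ref{lem:mean}, is due to John \cite{John}. For the undamped equation, the idea
of replacing his weighted supremum norm by a mixed Lebesgue norm appears in
Lindblad and Sogge \cite{LS}; see also \cite{GLS}. Passing from a pointwise lower
bound to a comparison with an ordinary differential equation is the method of
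Zhou \cite{Zhou}. Comparison lemmas of this kind for critical powers appear in
\cite{ZH} and \cite[Lemma 21]{MNS}. Lemma \ref{lem:picard} is standard. It uses
Bielecki's exponential weight and the translation argument known as Angenent's
parameter trick, and the convergence of bounded iterates is used in the same way
in \cite{LY}. What we add is the norm \eqref{eq:norm} with its estimate, and a
comparison function \eqref{eq:Y} that covers all $\kappa\ge0$. No result of the
cited papers is assumed below.
\end{remark}

Section 2 contains the proofs of Theorems \ref{thm:global} and \ref{thm:lower},
and Section 3 that of Theorem \ref{thm:upper}. The letters $C$ and $c$, with or
without subscripts, denote positive constants depending only on $p,\rho,f,g$.

\section{Global existence and lower bound of the lifespan}

In this section $p>1$ is arbitrary, $m=m(p)$, $f\in C_0^{2+m}$ and
$g\in C_0^{1+m}$. We begin with two classical facts on the linear equation.

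\begin{lemma}\label{lem:free}
The function $u^0$ is of class $C^m$, vanishes for $|t-|x||\ge\rho$, and
satisfies $|u^0(x,t)|\le C\epsilon(1+t)^{-1}$.
\end{lemma}

\begin{proof}
We have
\[
u^0(x,t)=\frac{\epsilon}{4\pi}\int_{|\eta|=1}
\{f+t(f+g+\eta\cdot\nabla f)\}(x+t\eta)\,d\omega_\eta ,
\]
which is of class $C^m$. Only those $\eta$ with $|x+t\eta|<\rho$ contribute.
There are none if $|t-|x||\ge\rho$. In any case they form a subset of the unit
sphere of diameter at most $2\rho/t$, hence of area at most $C(1+t)^{-2}$.
\end{proof}

A tilde denotes the spherical mean in the space variable,
$\widetilde\psi(r)=\frac1{4\pi}\int_{|\xi|=1}\psi(r\xi)\,d\omega_\xi$.

\begin{lemma}\label{lem:mean}
For continuous $\psi$ and $w$,
\begin{align}
r\,\widetilde{S[\psi]}(r,t)
&=\frac12\int_{|t-r|}^{t+r}\lambda\,\widetilde\psi(\lambda)\,d\lambda,
\label{eq:meanS}\\
r\,\widetilde{L[w]}(r,t)
&=\frac12\iint_{R(r,t)}\lambda(1+s)^{1-p}\,\widetilde w(\lambda,s)\,d\lambda\,ds,
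\label{eq:meanL}
\end{align}
where $R(r,t)=\{(\lambda,s)\mid s\ge0,\ s-\lambda\le t-r\le s+\lambda\le t+r\}$.
\end{lemma}

\begin{proof}
We may assume $r,t>0$. Since $S$ commutes with rotations, averaging over them
reduces \eqref{eq:meanS} to radial $\psi$. For such $\psi$ and $|x|=r$, take
$\lambda=|x+t\eta|$ as the variable of integration, so that
$d\omega_\eta=2\pi\lambda\,d\lambda/(rt)$. This gives \eqref{eq:meanS}.
Formula \eqref{eq:meanL} follows, because $R(r,t)$ is the set where $0\le s\le t$
and $|t-s-r|\le\lambda\le t-s+r$.
\end{proof}

Fix $T>0$. Let $X$ be the space of continuous functions on $\R^3\times[0,T]$
that vanish for $|x|\ge t+\rho$. It contains $u^0$, and $L$ maps $X$ into itself
by \eqref{eq:L}. We write
\[
a=t+|x|+2\rho,\qquad b=t-|x|+2\rho,\qquad T_1=2T+3\rho,
\]
so that $\rho\le b\le a\le T_1$ when $|x|\le t+\rho$ and $0\le t\le T$.
For $u\in X$ we define
\begin{equation}\label{eq:norm}
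u^*(\beta)=\max_{b=\beta,\ 0\le t\le T}a\,|u(x,t)|,\qquad
\|u\|=\left(\int_\rho^{T+2\rho}u^*(\beta)^p\,d\beta\right)^{1/p}.
\end{equation}
The function $u^*$ is bounded and upper semicontinuous, and $\|\cdot\|$ is a norm.
By Lemma \ref{lem:free}, $(u^0)^*$ is at most $C\epsilon$ and vanishes for
$\beta\ge3\rho$. Hence
\begin{equation}\label{eq:u0}
\|u^0\|\le C_0\epsilon .
\end{equation}

The next lemma is the main step of the existence proof.

\begin{lemma}\label{lem:main}
For $u\in X$,
\begin{equation}\label{eq:main}
\sup L[|u|^p]\le C\|u\|^p,\qquad
\|L[|u|^p]\|\le C_1D(T_1)^{1/p}\|u\|^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\overline u(\lambda,s)=\max_{|y|=\lambda}|u(y,s)|$, and put
$\alpha=s+\lambda+2\rho$ and $\beta=s-\lambda+2\rho$. Where $\overline u\ne0$ we
have $\rho\le\beta\le T+2\rho$, $\lambda\le\alpha\le3\rho(1+s)$ and
$\overline u\le u^*(\beta)/\alpha$. Therefore
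\[
\lambda(1+s)^{1-p}\,\overline u(\lambda,s)^p\le C\alpha^{2-2p}\,u^*(\beta)^p .
\]
Let $0<r=|x|\le t+\rho$. Since $L$ is a positive operator, $L[|u|^p]$ is bounded
by the radial function $L[\overline u^{\,p}]$, which is given by
\eqref{eq:meanL}. On $R(r,t)$ we have $b\le\alpha\le a$, and $a-b=2r$.
Integrating in $\alpha$ and $\beta$, we obtain
\[
L[|u|^p](x,t)\le C\|u\|^p\,W,\qquad
W=\frac1{a-b}\int_b^a\alpha^{2-2p}\,d\alpha .
\]
As $W$ is the average of a decreasing function, $W\le b^{2-2p}\le1$, and
\[
aW=bW+(a-b)W\le b^{3-2p}+\int_b^{T_1}\alpha^{2-2p}\,d\alpha .
\]
The resulting bounds for $L[|u|^p]$ and $aL[|u|^p]$ extend to $x=0$ by
continuity. The former is the first inequality in \eqref{eq:main}.

Let $\phi(\alpha)=\alpha^{3-2p}$ on $[\rho,T_1]$ and $\phi=0$ elsewhere, so that
$\|\phi\|_{L^p}^p=D(T_1)$ by \eqref{eq:D}. The bound for $aL[|u|^p]$ reads
\[
(L[|u|^p])^*(b)\le C\|u\|^p
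\left(\phi(b)+\int_1^\infty\phi(\theta b)\,\frac{d\theta}{\theta}\right).
\]
By Minkowski's inequality, the last integral has $L^p$ norm in $b$ at most
\[
\int_1^\infty\theta^{-1-1/p}\,d\theta\ \|\phi\|_{L^p}=p\,\|\phi\|_{L^p};
\]
this is Hardy's inequality. The second inequality in \eqref{eq:main} follows.
\end{proof}

Define $u_j\in X$ by
\[
u_0=0,\qquad u_{j+1}=u^0+L[|u_j|^p].
\]
It suffices to bound these iterates, because on a finite time interval
convergence, uniqueness and regularity require no decay.

\begin{lemma}\label{lem:picard}
Continuous solutions of \eqref{eq:int} are unique. If $\{u_j\}$ is uniformly
bounded, then it converges to a solution $u\in C^m(\R^3\times[0,T])$.
\end{lemma}

\begin{proof}
Given $M>0$, put $K=(2pM^{p-1})^{1/2}$ and $|w|_K=\sup_\Omega e^{-Kt}|w|$, where
$\Omega$ is either $\R^3\times[0,T]$ or a backward cone
$\{0\le t\le t_0-|x-x_0|\}$. Since $\int_0^t(t-s)e^{Ks}ds\le K^{-2}e^{Kt}$, we
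have $|L[w]|_K\le K^{-2}|w|_K$. Hence
\[
\bigl|L[|u|^p]-L[|w|^p]\bigr|_K\le\tfrac12|u-w|_K
\quad\mbox{if}\ |u|,|w|\le M\ \mbox{on}\ \Omega .
\]
On backward cones, which are compact, this gives uniqueness. On
$\R^3\times[0,T]$, with $M$ a bound for the iterates, it shows that $u_j$
converges uniformly to a solution $u\in X$ with $|u|\le M$.

For regularity, let $\mathcal B$ be the Banach space of bounded continuous
functions on $\R^3\times[0,T]$ with the norm $|\cdot|_K$. Since $F(z)=|z|^p$
belongs to $C^m(\R)$, the map $\Psi(w)=w-L[F(w)]$ is of class $C^m$ on
$\mathcal B$. Its derivative at $u$ differs from the identity by the operator
$w\mapsto L[F'(u)w]$, whose norm is at most $1/2$. So $\Psi$ is a $C^m$
diffeomorphism near $u$, by the inverse function theorem.

Now $\Psi$ commutes with translations in $x$, and $u$ is uniformly continuous.
Thus for small $y\in\R^3$,
\[
u(\cdot+y,\cdot)=\Psi^{-1}\bigl(u^0(\cdot+y,\cdot)\bigr).
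\]
The right side is a $C^m$ function of $y$ with values in $\mathcal B$, because
$u^0$ is $C^m$ with compact support in $\R^3\times[0,T]$. Therefore $u$, and with
it $w=F(u)$, has continuous $x$-derivatives up to order $m$. For this $w$, the
integrand in \eqref{eq:L} has continuous $(x,t)$-derivatives up to order $m$, and
it vanishes at $s=t$. Since $m\le2$, Leibniz's rule gives $L[w]\in C^m$, and so
$u\in C^m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:lower}]
Suppose that
\begin{equation}\label{eq:small}
\epsilon^{p(p-1)}D(2T+3\rho)\le c_0:=(2^pC_0^{p-1}C_1)^{-p}.
\end{equation}
If $\|u_j\|\le2C_0\epsilon$, then \eqref{eq:u0} and \eqref{eq:main} give
\[
\|u_{j+1}\|\le C_0\epsilon+C_1D(T_1)^{1/p}(2C_0\epsilon)^p\le2C_0\epsilon .
\]
So this bound holds for all $j$. By Lemma \ref{lem:free} and the first inequality
in \eqref{eq:main}, the iterates are uniformly bounded. Lemma \ref{lem:picard}
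then yields a unique solution in $C^m(\R^3\times[0,T])$.

It remains to read off \eqref{eq:small}. If $\kappa<0$, then $D\le1/|\kappa|$.
For small $\epsilon$, \eqref{eq:small} therefore holds for every $T$, and the
solutions for different $T$ agree by uniqueness. This proves Theorem
\ref{thm:global}.

For $T\ge3\rho$, the number $D(2T+3\rho)$ is at most $(3T)^\kappa/\kappa$ if
$\kappa>0$, and at most $2\log T$ if $\kappa=0$. Take
$A=(\kappa c_0)^{1/\kappa}/3$ or $A=c_0/2$ respectively, and let $T$ be the right
side of \eqref{eq:lower}. For small $\epsilon$ we have $T\ge3\rho$, so
\eqref{eq:small} holds. This proves Theorem \ref{thm:lower}.
\end{proof}

\section{Upper bound of the lifespan}

In this section the assumptions of Theorem \ref{thm:upper} are in force, so that
$\kappa\ge0$. We first obtain a differential inequality by restricting the
spherical mean of the solution to the line $t=2r$.

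\begin{lemma}\label{lem:line}
Let $\tau\ge2\rho$, and let $u$ be a continuous solution of \eqref{eq:int} on
$\R^3\times[0,2\tau]$. Then there is a nonnegative function $Z=Z(\sigma)$ in
$C^2([\rho,\tau])$ with
\begin{equation}\label{eq:Z}
Z''\ge c_1\sigma^{\kappa-1}(Z/\sigma)^p,\qquad
Z(\rho)\ge\delta,\quad Z'(\rho)\ge\delta,
\end{equation}
where $\delta=c_2\epsilon^p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mean}, for $0\le r\le t\le2\tau$,
\begin{equation}\label{eq:rep}
r\widetilde u(r,t)
=\frac\epsilon2\int_{t-r}^{t+r}\lambda\,\widetilde g(\lambda)\,d\lambda
+\frac12\iint_{R(r,t)}\lambda(1+s)^{1-p}\,\widetilde{|u|^p}\,d\lambda\,ds .
\end{equation}
Both integrands are nonnegative, and both domains grow when $r$ increases with
$t-r$ fixed. Thus $r\widetilde u$ is nonnegative and nondecreasing along these
rays. For $0\le\sigma\le\tau$ we put
\[
V(\sigma)=\sigma\widetilde u(\sigma,2\sigma),\qquad
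Z(\sigma)=\int_0^\sigma(\sigma-\beta)V(\beta)^p\,d\beta .
\]

Let $\rho\le\sigma\le\tau$. In the variables $\lambda$ and $\beta=s-\lambda$, the
set $R(\sigma,2\sigma)$ contains the triangle
\[
0\le\beta\le\sigma,\qquad \frac{\sigma+\beta}{2}\le\lambda\le\sigma .
\]
There $\lambda\ge\beta$, so monotonicity gives
$\lambda\widetilde u(\lambda,s)\ge V(\beta)$. Also $\lambda(1+s)\le3\sigma^2$.
By Jensen's inequality, the last integrand in \eqref{eq:rep} is at least
\[
\{\lambda(1+s)\}^{1-p}(\lambda\widetilde u)^p\ge(3\sigma^2)^{1-p}V(\beta)^p
\]
on the triangle. Hence $V(\sigma)\ge\frac14(3\sigma^2)^{1-p}Z(\sigma)$. Since
$Z''=V^p$ and $2p(1-p)=\kappa-1-p$, this is the differential inequality in
\eqref{eq:Z}.

Finally, \eqref{eq:rep} gives
$V(\beta)\ge\frac\epsilon2\int_\beta^{3\beta}\lambda\,\widetilde g(\lambda)\,d\lambda$.
This integral is continuous in $\beta$ and positive at some point of $(0,\rho)$,
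because $\widetilde g$ is. Therefore $Z(\rho)$ and
$Z'(\rho)=\int_0^\rho V^p\,d\beta$ are at least $c_2\epsilon^p$.
\end{proof}

Next we compare $Z$ with an explicit function that becomes infinite at
$\sigma=\tau$.

\begin{lemma}\label{lem:ode}
Let $\tau\ge2\rho$ and $\delta>0$. If a nonnegative $Z\in C^2([\rho,\tau])$
satisfies \eqref{eq:Z}, then $\delta^{p-1}D(\tau)\le C$.
\end{lemma}

\begin{proof}
Let $k=2/(p-1)$. For $\rho\le\sigma<\tau$ we set
\begin{equation}\label{eq:Y}
Y=\sigma h^{-k},\qquad h=1-\frac{D(\sigma)}{D(\tau)},\qquad
q=-\sigma h'=\frac{\sigma^\kappa}{D(\tau)} .
\end{equation}
Then $0<h\le1=h(\rho)$. Moreover $0<q\le2^{\kappa+1}$, because
\begin{equation}\label{eq:Dlow}
D(\tau)\ge\int_{\tau/2}^\tau\sigma^{\kappa-1}\,d\sigma\ge(\tau/2)^\kappa\log2 .
\end{equation}
Differentiation gives
\[
Y'=h^{-k}+kq\,h^{-k-1},\qquad
Y''=\frac{kq}{\sigma}\,\{(1+\kappa)h+(k+1)q\}\,h^{-k-2}.
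\]
Since $k+2=kp$, we have $h^{-k-2}=(Y/\sigma)^p$. So there is a constant $N$,
depending only on $p$ and $\rho$, such that
\[
Y(\rho)<N,\qquad Y'(\rho)<N,\qquad
Y''\le\frac{N}{D(\tau)}\,\sigma^{\kappa-1}(Y/\sigma)^p .
\]

Suppose that $\delta^{p-1}D(\tau)\ge N^p/c_1$. Then $z=\delta Y/N$ satisfies
\[
z(\rho)<\delta,\qquad z'(\rho)<\delta,\qquad
z''\le c_1\sigma^{\kappa-1}(z/\sigma)^p .
\]
By \eqref{eq:Z}, the function $Z-z$ has positive value and slope at $\rho$, and
it is convex as long as it remains positive. Hence $Z>z$ on all of $[\rho,\tau)$.
This is impossible, since $z\to\infty$ as $\sigma\to\tau$ while $Z$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Lemmas \ref{lem:line} and \ref{lem:ode} show that
\[
\epsilon^{p(p-1)}D(\tau)\le C\qquad\mbox{whenever}\quad
2\rho\le\tau<T(\epsilon)/2 .
\]
If $\kappa>0$, then \eqref{eq:Dlow} gives
$T(\epsilon)\le\max\{4\rho,\,C\epsilon^{-p(p-1)/\kappa}\}$. If $\kappa=0$, then
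$D(\tau)=\log(\tau/\rho)$, so that
$T(\epsilon)\le4\rho\exp(C\epsilon^{-p(p-1)})$. For $0<\epsilon\le1$ and $B$
large enough, these bounds imply \eqref{eq:upper}.
\end{proof}

\end{document}
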